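\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\dm}{\,dm}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\title{The Newman--Shapiro problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\F_\alpha^2$ be the Fock space on $\C^n$ with weight $e^{-\alpha|z|^2}$.
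Newman and Shapiro asked whether the polynomial multiples of an entire
function $F$ are dense in $F\Hol(\C^n)\cap\F_\alpha^2$. We prove that they
are, in every dimension, whenever $F$ has quadratic type at most $\alpha/4$.
This covers all functions of order less than two, with no condition on their
zeros. For functions of regular growth the result holds for every type below
$\alpha/2$, and this bound is sharp. In both cases the dilations of the
multiplier converge in norm, and the same is true in $\F_\alpha^p$ for
$0<p<\infty$. For an arbitrary $F$ of type below $\alpha/2$ we obtain
approximation up to a factor $(1+|z|)^n$ in the weight. The proofs use a
plurisubharmonic envelope to split the Gaussian between $F$ and the multiplier.
\end{abstract}
\maketitle

\section{Introduction}

For $\alpha>0$ and $0<p<\infty$, the Fock space $\F_\alpha^p$ consists of the
entire functions $f$ on $\C^n$ with
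\[
 \|f\|_{p,\alpha}^p=\int_{\C^n}|f(z)|^pe^{-p\alpha|z|^2/2}\dm(z)<\infty,
\]
where $m$ is Lebesgue measure. Suppose that $F\not\equiv0$ is entire and that
all its polynomial multiples lie in $\F_\alpha^p$. Put
\[
 [F]_{p,\alpha}=\overline{\{PF:P\in\C[z_1,\dots,z_n]\}}^{\,\F_\alpha^p},
 \qquad \M_{p,\alpha}(F)=F\Hol(\C^n)\cap\F_\alpha^p.
\]
Norm convergence implies locally uniform convergence, which preserves
divisibility by $F$. Hence $\M_{p,\alpha}(F)$ is closed and contains
$[F]_{p,\alpha}$. The problem is to decide when
\begin{equation}\label{eq-question}
 [F]_{p,\alpha}=\M_{p,\alpha}(F).
\end{equation}

Newman and Shapiro \cite{NS,NS1} raised this question in 1966, for $p=2$ and
in any number of variables, in order to identify the adjoint of
multiplication by $F$. They settled it for exponential polynomials and a few
other special symbols. Later progress concerns $n=1$. Counterexamples were
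found by Borichev \cite{Borichev} and then, under the original hypotheses of
Newman and Shapiro, by Belov and Borichev \cite[Theorem~1.2]{BB}. The positive
results are expressed through the quadratic type
\[
 \tau_2(F)=\limsup_{|z|\to\infty}\frac{\log|F(z)|}{|z|^2},
\]
which is at most $\alpha/2$ for functions in $\F_\alpha^p$. For $n=1$ and
$p=2$, Belov and Borichev proved \eqref{eq-question} when $\tau_2(F)$ is
sufficiently small, and for certain functions of completely regular growth.
Hou and Zhao \cite{HZ} recently proved it whenever $\tau_2(F)<\alpha/2$.

These arguments rest on Cauchy transforms, the Weierstrass sigma function and
division by linear factors. Belov and Borichev point out that the original
problem is posed on $\C^n$ and that positive results for $n>1$ are likely to
need other techniques \cite[Section~1]{BB}. We know of no earlier result for
$n\ge2$ that deduces \eqref{eq-question} from a bound on the growth of a
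transcendental $F$, even when $F$ has exponential type.

We say that $F$ has \emph{regular growth} if $R^{-2}\log|F(Rz)|$ converges in
$L^1_{\mathrm{loc}}(\C^n)$ as $R\to\infty$. For $n=1$ this is completely
regular growth for the order two; see \cite{Azarin}. Write $V_r(z)=V(rz)$.

\begin{theorem}\label{thm-main}
Let $n\ge1$ and $0<p<\infty$, and let $F$ be a nonzero entire function on
$\C^n$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $\tau_2(F)\le\alpha/4$;
\item[\rm(b)] $\tau_2(F)<\alpha/2$ and $F$ has regular growth.
\end{enumerate}
Then $[F]_{p,\alpha}=\M_{p,\alpha}(F)$. Moreover, if $V$ is entire and
$FV\in\F_\alpha^p$, then $FV_r\in[F]_{p,\alpha}$ for all $r<1$ close to $1$, and
\[
 \lim_{r\uparrow1}\|F(V_r-V)\|_{p,\alpha}=0.
\]
\end{theorem}

Thus the Newman--Shapiro problem has a positive answer, in all dimensions, for
every entire function of order less than two. The bound in (a) is half of the
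critical type and does not depend on $n$.

We also obtain the operator form of the problem, which is discussed in
\cite[Section~4]{RW}. Let $M_F$ be multiplication by $F$ on its natural domain
$\{V\in\F_\alpha^2:FV\in\F_\alpha^2\}$, and let $\mathcal L$ be the linear span
of the exponentials $e^{\lambda\cdot z}$, $\lambda\in\C^n$. Following
\cite{NS}, denote the adjoint of $M_F|_{\mathcal L}$ by $F^*(d/dz)$. When $F$
has exponential type, this is a convolution operator.

\begin{corollary}\label{cor-operator}
Under {\rm(a)} or {\rm(b)}, both the polynomials and $\mathcal L$ are cores for
$M_F$, and therefore $M_F^*=F^*(d/dz)$. Every solution $f\in\F_\alpha^2$ of
$F^*(d/dz)f=0$ is a norm limit of exponential polynomial solutions.
\end{corollary}

The next theorem applies to every function below the critical type.

\begin{theorem}\label{thm-loss}
Let $F$ be a nonzero entire function on $\C^n$ with $\tau_2(F)<\alpha/2$, and
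let $g\in\M_{2,\alpha}(F)$.
\begin{enumerate}
\item[\rm(i)] If $|g(z)|\le C(1+|z|)^{-n}e^{\alpha|z|^2/2}$, then
$g\in[F]_{2,\alpha}$.
\item[\rm(ii)] In all cases there are polynomials $P_k$ such that
$\|(1+|z|)^{-n}(P_kF-g)\|_{2,\alpha}\to0$.
\end{enumerate}
\end{theorem}

The bound $\alpha/2$ is sharp in Theorems~\ref{thm-main}(b) and~\ref{thm-loss}.
This follows from a variant of the counterexample of Belov and Borichev, which
we prove in order to check the regularity and decay needed here.

\begin{proposition}\label{prop-critical}
For every $n\ge1$ there are entire functions $F$ and $V$ on $\C^n$ with the
following properties. The function $F$ has regular growth and type $\alpha/2$,
all its polynomial and exponential multiples lie in $\F_\alpha^2$, and
$|FV|\le Ce^{\alpha|z|^2/2-|z|}$. For no $N\ge0$ are there polynomials $P_k$
with $\|(1+|z|)^{-N}F(P_k-V)\|_{2,\alpha}\to0$.
\end{proposition}

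One case is left open. If $n\ge2$, $\alpha/4<\tau_2(F)<\alpha/2$ and $F$ is not
of regular growth, we prove Theorem~\ref{thm-loss} but not the equality
\eqref{eq-question}. Dilations alone cannot settle this case; see
Remark~\ref{rem-dilation}.

The substitution $z\mapsto z/\sqrt\alpha$ reduces all these statements to
$\alpha=1$, which we assume from now on. Put $\rho(z)=|z|^2/2$. In
Section~\ref{sec-prelim} we introduce the largest plurisubharmonic function
$\phi$ with $\phi+\log|F|\le\rho$. The function $\rho-\phi$ is plurisubharmonic
as well, so the Gaussian splits into a factor that bounds $V$ and a factor
that bounds $F$. In Section~\ref{sec-main} we use this splitting to compare
$F(z)V(rz)$ with the values of the product $FV$ near $z$. This gives one
$L^p$ majorant for all the dilations, provided that $\phi$ increases along
rays. Section~\ref{sec-radial} establishes the required increase under (a) or
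(b). Section~\ref{sec-dbar} uses H\"ormander's theorem to pass from dilations
to polynomials and to prove Theorem~\ref{thm-loss}.
Proposition~\ref{prop-critical} is proved in Section~\ref{sec-critical}.

We write $B(z,R)$ for an open ball and $C$ for a positive constant that may
vary from line to line.

\section{Preliminaries}\label{sec-prelim}

\subsection{Weighted spaces and two local estimates}

We allow any plurisubharmonic function in place of $\log|F|$. In
Sections~\ref{sec-prelim}--\ref{sec-dbar}, $\psi\not\equiv-\infty$ is
plurisubharmonic on $\C^n$ and
\[
 \tau(\psi):=\limsup_{|z|\to\infty}\frac{\psi(z)}{|z|^2}<\frac12.
\]
Fix $\eps$ with $0<2\eps<\frac12-\tau(\psi)$, and then $b\ge0$ such that
\begin{equation}\label{eq-psi}
 \psi(z)\le\bigl(\tfrac12-2\eps\bigr)|z|^2+b,\qquad z\in\C^n.
\end{equation}
Let $A_\psi^p$ be the space of entire functions $V$ with
\[
 \|V\|_{p,\psi}^p=\int_{\C^n}|V|^pe^{p(\psi-\rho)}\dm<\infty.
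\]
It contains the polynomials. For $\psi=\log|F|$, multiplication by $F$ maps
$A_\psi^p$ isometrically onto $\M_{p,1}(F)$.

\begin{lemma}\label{lem-submean}
If $s+\kappa|z|^2$ is plurisubharmonic for some $\kappa\ge0$, then
\[
 e^{s(z)}\le C_{n,\kappa}\int_{B(z,1)}e^s\dm,\qquad z\in\C^n.
\]
\end{lemma}
\begin{proof}
The function $w\mapsto s(w)+\kappa|w-z|^2$ is plurisubharmonic. Apply the
submean inequality to its exponential.
\end{proof}

The next lemma bounds two functions at different points by their sum on a
circle. It is a form of the Harnack-type estimate familiar from division
theorems for holomorphic functions. We need the exponent to tend to $1$ as the
two points approach each other.

\begin{lemma}\label{lem-twopoint}
Let $u,v\le0$ be defined near the closed unit disk in $\C$. Suppose that
$u(t)+|t|^2/2$ and $v(t)+|t|^2/2$ are subharmonic or identically $-\infty$.
If $|t_0|=a<1/2$, then
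\[
 u(0)+v(t_0)\le1+(1-2a)\sup_{|t|=1}\bigl(u(t)+v(t)\bigr).
\]
\end{lemma}
\begin{proof}
Adding $(|t|^2-1)/2$ makes $u$ and $v$ subharmonic without changing their
values on the unit circle. These values are nonpositive, and the Poisson
kernels at $0$ and $t_0$ are at least $(1-a)/(1+a)\ge1-2a$. Therefore
\[
 u(0)-\frac12\le\frac{1-2a}{2\pi}\int_0^{2\pi}u(e^{i\theta})\,d\theta,\qquad
 v(t_0)-\frac12\le\frac{1-2a}{2\pi}\int_0^{2\pi}v(e^{i\theta})\,d\theta.
\]
Now add the two inequalities.
\end{proof}

\subsection{The envelope}

Let $\U$ be the family of plurisubharmonic functions $v$ on $\C^n$ with
$v+\psi\le\rho$, and define
\[
 \phi=\sup_{v\in\U}v,\qquad \phi^{(R)}(z)=R^{-2}\phi(Rz).
\]
The proof of (ii) below uses the method of translates, which goes back to
Bedford and Taylor \cite{BT} and was applied to weighted envelopes on $\C^n$
by Berman \cite{Berman}. No smoothness of $\psi$ is needed.

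\begin{lemma}\label{lem-envelope}
The envelope has the following properties.
\begin{enumerate}
\item[\rm(i)] $\phi\in\U$, and $2\eps|z|^2-b\le\phi(z)\le C(1+|z|^2)$.
\item[\rm(ii)] $\phi\in C^1(\C^n)$, and $\rho-\phi$ is plurisubharmonic.
\item[\rm(iii)] The family $\{\phi^{(R)}:R\ge1\}$ is relatively compact in
$C^1_{\mathrm{loc}}(\C^n)$, and $|\nabla\phi(z)|\le C(1+|z|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq-psi}, the function $2\eps|z|^2-b$ belongs to $\U$. This gives the
lower bound. Let $v\in\U$ and $R=1+|z|$, and write $\langle f\rangle_B$ for
the mean of $f$ over a ball $B$. The function $\rho+b-\psi$ is nonnegative,
and the means of $\psi$ over concentric balls increase with the radius. Hence
\[
 v(z)\le\langle\rho+b-\psi\rangle_{B(z,R)}
 \le4^n\langle\rho+b-\psi\rangle_{B(0,2R)}
 \le4^n\bigl(2R^2+b-\langle\psi\rangle_{B(0,1)}\bigr).
\]
This gives the upper bound. The upper semicontinuous regularization $\phi^*$
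is therefore plurisubharmonic and equals $\phi$ almost everywhere
\cite[Chapters~III and~IV]{HConv}. The inequality $\phi^*+\psi\le\rho$ holds
almost everywhere, and so everywhere by the submean inequality. Thus
$\phi^*\in\U$ and $\phi=\phi^*$.

For $a\in\C^n$ put
$T_af(z)=(2\pi)^{-1}\int_0^{2\pi}f(z+e^{i\theta}a)\,d\theta$. The function
$T_a\phi$ is plurisubharmonic and $\psi\le T_a\psi$, so
\[
 T_a\phi+\psi\le T_a(\phi+\psi)\le T_a\rho=\rho+|a|^2/2.
\]
It follows that $T_a\phi-|a|^2/2\in\U$. Hence $T_a\phi\le\phi+|a|^2/2$, that is,
\begin{equation}\label{eq-Ta}
 \rho-\phi\le T_a(\rho-\phi),\qquad a\in\C^n.
\end{equation}
This inequality survives mollification, so the mollifications of $\rho-\phi$
are plurisubharmonic. Consequently $0\le\Delta\phi\le2n$ in the sense of
distributions, and $\phi$ agrees almost everywhere with a $C^1$ function.
Being subharmonic, it agrees with that function everywhere. Now
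\eqref{eq-Ta} proves (ii).

The functions $\phi^{(R)}$, $R\ge1$, are uniformly bounded on each ball and
satisfy $0\le\Delta\phi^{(R)}\le2n$. By the interior estimates for the Poisson
equation \cite[Theorem~3.9]{GT}, applied after mollification, their gradients
are uniformly bounded and equicontinuous on each ball. This proves the
compactness. The gradient bound follows by taking $R=1+|z|$.
\end{proof}

\section{Proof of the main theorem}\label{sec-main}

We prove the following more general statement.

\begin{theorem}\label{thm-weighted}
Assume that $\tau(\psi)\le1/4$, or that $\tau(\psi)<1/2$ and $R^{-2}\psi(Rz)$
converges in $L^1_{\mathrm{loc}}(\C^n)$ as $R\to\infty$. Let $0<p<\infty$ and
$V\in A_\psi^p$. Then $V_r$ lies in the closure of the polynomials in
$A_\psi^p$ for all $r<1$ close to $1$, and $\|V_r-V\|_{p,\psi}\to0$ as
$r\uparrow1$. In particular, the polynomials are dense in $A_\psi^p$.
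\end{theorem}

The proof uses Propositions~\ref{prop-radial} and~\ref{prop-gaussian}, which
do not depend on this section.

\subsection{A majorant for the dilations}

Let $0\ne V\in A_\psi^p$ and put
\[
 E=|V|e^{\psi-\rho},\qquad E_r=|V_r|e^{\psi-\rho},\qquad
 E^*(z)=\sup_{|w-z|\le1}E(w).
\]
Lemma~\ref{lem-submean}, applied to $s=p\log E$, gives
\begin{equation}\label{eq-maximal}
 E^*(z)^p\le C\int_{B(z,2)}E^p\dm.
\end{equation}
Hence $E$ is bounded, and $E^*\in L^p(\C^n)$ by Fubini's theorem. After
multiplying $V$ by a constant we may assume that $E\le1$.

\begin{proposition}\label{prop-majorant}
Under the hypotheses of Theorem~\ref{thm-weighted} there are $c>0$,
$\delta_0\in(0,1)$ and $R_0\ge1$, depending only on $\psi$, such that for
$|z|\ge R_0$ and $r=1-\delta$ with $0<\delta\le\delta_0$,
\begin{align}
 E_r(z)&\le e^{-c\delta|z|^2},\label{eq-gauss}\\
 E_r(z)&\le3\bigl(E^*(z)+e^{-c|z|/4}\bigr).\label{eq-majorant}
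\end{align}
\end{proposition}
\begin{proof}
Since $E\le1$, the function $\log|V|$ belongs to $\U$. Define
\[
 u=\psi+\phi-\rho,\qquad v=\log|V|-\phi.
\]
Then $u\le0$, $v\le0$ and $u+v=\log E$. By Lemma~\ref{lem-envelope}, both
\[
 u+\rho=\psi+\phi\qquad\text{and}\qquad v+\rho=\log|V|+(\rho-\phi)
\]
are plurisubharmonic. We also have the identity
\begin{equation}\label{eq-split}
 \log E_r(z)=u(z)+v(rz)-\bigl(\phi(z)-\phi(rz)\bigr).
\end{equation}

Take $c$, $\delta_0$ and $R_0$ from Proposition~\ref{prop-radial}. By the
gradient bound in Lemma~\ref{lem-envelope}(iii), we can decrease $\delta_0$ so
that $\delta_0\le1/2$ and
\[
 |\phi(z)-\phi(rz)|\le c|z|^2/2,\qquad |z|\ge1,\quad 0<\delta\le\delta_0.
\]
Proposition~\ref{prop-radial} gives two alternatives. The first is
$u(z)\le-c|z|^2$. Then \eqref{eq-split} yields $E_r(z)\le e^{-c|z|^2/2}$,
which implies both estimates.

The second is $\phi(z)-\phi(rz)\ge c\delta|z|^2$. Now \eqref{eq-gauss} follows
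from \eqref{eq-split} and $u,v\le0$. Put $a=\delta|z|=|z-rz|$. If $a\ge1/4$,
then \eqref{eq-gauss} implies \eqref{eq-majorant}. Suppose that $a<1/4$.
On the complex line $t\mapsto z+tz/|z|$, the function $\rho$ differs from
$|t|^2/2$ by a harmonic function. Hence Lemma~\ref{lem-twopoint} applies to the
restrictions of $u$ and $v$, with $t_0=-a$. It gives
\[
 u(z)+v(rz)\le1+(1-2a)\log E^*(z).
\]
Inserting this in \eqref{eq-split} and using $\delta|z|^2=a|z|$, we obtain
\[
 E_r(z)\le e\,E^*(z)^{1-2a}\bigl(e^{-c|z|/2}\bigr)^{2a}
 \le e\max\bigl\{E^*(z),e^{-c|z|/2}\bigr\}.
\]
This proves \eqref{eq-majorant}.
\end{proof}

\subsection{Approximation and the adjoint operator}

\begin{proof}[Proof of Theorems~\ref{thm-weighted} and~\ref{thm-main}]
On $B(0,R_0)$ the functions $E_r$, $0<r<1$, are uniformly bounded. Outside
this ball, \eqref{eq-majorant} provides an $L^p$ majorant for
$1-\delta_0\le r<1$. Since $V_r\to V$ pointwise and
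$|V_r-V|e^{\psi-\rho}\le E_r+E$, dominated convergence gives
$\|V_r-V\|_{p,\psi}\to0$. For fixed $r\in[1-\delta_0,1)$, estimate
\eqref{eq-gauss} and Proposition~\ref{prop-gaussian} show that $V_r$ is a limit
of polynomials in $A_\psi^p$. This proves Theorem~\ref{thm-weighted}.
Theorem~\ref{thm-main} is the case $\psi=\log|F|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-operator}]
The function $\psi=\frac12\log(1+|F|^2)$ is plurisubharmonic and differs from
$\log^+|F|$ by a bounded function. It therefore satisfies the hypotheses of
Theorem~\ref{thm-weighted}. The space $A_\psi^2$ is the domain of $M_F$ with
the graph norm, so the polynomials form a core. By \eqref{eq-psi}, the map
$\lambda\mapsto e^{\lambda\cdot z}$ is holomorphic with values in $A_\psi^2$.
Its derivatives at $\lambda=0$ are the monomials. Hence $\mathcal L$ is also a
core, and $M_F^*=(M_F|_{\mathcal L})^*$.

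It follows that the closure of $F\mathcal L$ contains $[F]_{2,1}$. By
Theorem~\ref{thm-main} this closure is $\M_{2,1}(F)$, so
$\ker F^*(d/dz)=\M_{2,1}(F)^\perp$. It remains to show that every
$g\in\F_1^2\setminus\M_{2,1}(F)$ fails to be orthogonal to some exponential
polynomial in this kernel. At some point $\lambda$, the germ of $g$ is not in
$F\mathcal O_\lambda$, where $\mathcal O_\lambda$ is the local ring of
holomorphic germs. By Krull's intersection theorem, it is not in
$F\mathcal O_\lambda+\mathfrak m_\lambda^k$ for some power
$\mathfrak m_\lambda^k$ of the maximal ideal. Thus a finite linear combination
of derivatives at $\lambda$ annihilates $F\mathcal O_\lambda$ but not $g$.
Differentiation of the reproducing formula shows that this functional is the
inner product with a function $P(z)e^{z\cdot\overline\lambda}$, where $P$ is a
polynomial. This is the required element of the kernel.
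\end{proof}

\section{Radial growth of the envelope}\label{sec-radial}

\subsection{A one-sided gradient estimate}

In this subsection $t=x+iy$ is a complex variable. The constant $1/4$ in
Theorem~\ref{thm-main} comes from the following inequality.

\begin{lemma}\label{lem-gradient}
Let $w\in C^1(\C)$ satisfy $0\le w(t)\le C|t|^2$, and suppose that
$-1\le\Delta w\le1$ in the sense of distributions. Then
\[
 \frac{\partial w}{\partial x}(1)\ge-\gamma,\qquad\text{where}\qquad
 \gamma=\frac{13}{12}-\frac{9\sqrt3}{8\pi}<\frac12.
\]
\end{lemma}
\begin{proof}
Let $D=\{|t-1|<1\}$ and define
\begin{equation}\label{eq-Gamma}
 \Gamma(t)=\frac1{2\pi}\re\left(\frac1t+\frac1{t-1}-t+\frac12\right)
 =\frac{(2x-1)(|t|^2-1)(1-|t-1|^2)}{4\pi|t|^2|t-1|^2}.
\end{equation}
The second expression follows from $2x-1=|t|^2-|t-1|^2$. The function $\Gamma$
is harmonic in $\C\setminus\{0,1\}$ and vanishes on $\partial D\setminus\{0\}$.
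On that set $2x=|t|^2$, so the outer normal derivative is
\[
 \frac{\partial\Gamma}{\partial\nu}=-\frac{(|t|^2-1)^2}{2\pi|t|^2}\le0.
\]

Apply Green's formula to $\Gamma$ and $w$ on $D$ with the disks of radius
$\eta$ about $0$ and $1$ removed. This is legitimate because $w\in C^1$ and
$\Delta w$ is bounded. The interior gradient estimate gives
$|\nabla w(t)|\le C|t|$. Since $\Gamma=O(|t|^{-1})$ and
$\nabla\Gamma=O(|t|^{-2})$ near $0$, the arc $|t|=\eta$ contributes $O(\eta)$
to the integral of $\Gamma\,\partial_\nu w-w\,\partial_\nu\Gamma$. At
$t=1+se^{i\theta}$, the function $\Gamma$ equals $\cos\theta/(2\pi s)$ plus a
smooth function. Hence the contribution of the circle $|t-1|=\eta$ tends to
$-\partial_xw(1)$. Letting $\eta\downarrow0$, we get
\begin{equation}\label{eq-green}
 \frac{\partial w}{\partial x}(1)
 =\frac1{2\pi}\int_{\partial D}w(t)\frac{(|t|^2-1)^2}{|t|^2}\,|dt|
  -\int_D\Gamma\,\Delta w\dm
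 \ge-\int_D|\Gamma|\dm.
\end{equation}

We compute the last integral. In polar coordinates,
$\int_D\re(1/t)\dm=\int_{-\pi/2}^{\pi/2}2\cos^2\theta\,d\theta=\pi$. The term
$\re(1/(t-1))$ has integral zero over $D$, and $\int_D(x-\frac12)\dm=\pi/2$.
Thus $\int_D\Gamma\dm=1/4$.

If $t\in D$ and $x\le1/2$, then $|t|^2<2x\le1$. By \eqref{eq-Gamma}, the subset
of $D$ where $\Gamma<0$ is therefore the circular segment
$S=\{|t|<1,\ x>1/2\}$. Polar coordinates about $0$ and about $1$ give the first
two of the following formulas:
\begin{align*}
 \int_S\re\frac1t\dm
 &=\int_{-\pi/3}^{\pi/3}\Bigl(\cos\theta-\frac12\Bigr)d\theta
  =\sqrt3-\frac\pi3,\\
 \int_S\re\frac1{1-t}\dm
 &=\int_{-\pi/2}^{\pi/2}\min\Bigl\{\frac12,2\cos^2\theta\Bigr\}d\theta
  =\frac{2\pi}3-\frac{\sqrt3}2,\\
 \int_S\Bigl(x-\frac12\Bigr)dm
 &=\int_{1/2}^1(2x-1)\sqrt{1-x^2}\,dx=\frac{3\sqrt3}8-\frac\pi6.
\end{align*}
Consequently $-2\pi\int_S\Gamma\dm=5\pi/6-9\sqrt3/8$, and
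\[
 \int_D|\Gamma|\dm=\int_D\Gamma\dm-2\int_S\Gamma\dm
 =\frac14+\frac56-\frac{9\sqrt3}{8\pi}=\gamma=0.463\ldots.\qedhere
\]
\end{proof}

\subsection{Limits at infinity}

We now pass to scaling limits, as in the theory of limit sets \cite{Azarin}.
Such limits also appear, for another purpose, in \cite[Section~4]{HZ}.

\begin{proposition}\label{prop-radial}
Under the hypotheses of Theorem~\ref{thm-weighted} there are $c>0$,
$\delta_0\in(0,1)$ and $R_0\ge1$ such that, whenever $|z|\ge R_0$ and
$0<\delta\le\delta_0$,
\[
 \psi(z)+\phi(z)-\rho(z)\le-c|z|^2
 \qquad\text{or}\qquad
 \phi(z)-\phi\bigl((1-\delta)z\bigr)\ge c\delta|z|^2.
\]
\end{proposition}
\begin{proof}
Suppose not. Then for each $j\ge2$ there are $R_j\ge j$, a unit vector $\xi_j$
and $0<\delta_j\le1/j$ such that
\begin{gather}
 R_j^{-2}\psi(R_j\xi_j)+\phi^{(R_j)}(\xi_j)>\frac12-\frac1j,
 \label{eq-contact}\\
 \phi^{(R_j)}(\xi_j)-\phi^{(R_j)}\bigl((1-\delta_j)\xi_j\bigr)
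 <\frac{\delta_j}j.\label{eq-flat}
\end{gather}
By Lemma~\ref{lem-envelope} we may assume that $\xi_j\to\xi$ and
$\phi^{(R_j)}\to\Phi$ in $C^1_{\mathrm{loc}}$. Both $\Phi$ and $\rho-\Phi$ are
plurisubharmonic. The envelope does not depend on the choice of $\eps$ in
\eqref{eq-psi}, so Lemma~\ref{lem-envelope}(i) gives
\begin{equation}\label{eq-Phi}
 \bigl(\tfrac12-\tau(\psi)\bigr)|z|^2\le\Phi(z)\le C|z|^2.
\end{equation}
Put $f(t)=\Phi(t\xi)$ for $t=x+iy\in\C$. Then $f\in C^1(\C)$ and
$0\le\Delta f\le2$. The mean value theorem and \eqref{eq-flat} show that
\begin{equation}\label{eq-nonpositive}
 \frac{\partial f}{\partial x}(1)\le0.
\end{equation}

Assume first that $\tau(\psi)\le1/4$. By \eqref{eq-Phi}, the function
$w(t)=f(t)-|t|^2/4$ satisfies the hypotheses of Lemma~\ref{lem-gradient}. Hence
$\partial_xf(1)\ge\frac12-\gamma>0$, contrary to \eqref{eq-nonpositive}.

Assume next that $R^{-2}\psi(Rz)\to h(z)$ in $L^1_{\mathrm{loc}}$. We take the
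plurisubharmonic representative of $h$. The relations
\[
 h(xz)=x^2h(z)\quad(x>0),\qquad \Phi+h\le\rho
\]
hold almost everywhere. They hold everywhere because a plurisubharmonic
function is the limit of its means over shrinking balls. For each $\eta>0$,
the submean inequality on $B(\xi_j,\eta)$ gives
\[
 \limsup_{j\to\infty}R_j^{-2}\psi(R_j\xi_j)\le\langle h\rangle_{B(\xi,\eta)}.
\]
Letting $\eta\downarrow0$ and using \eqref{eq-contact}, we find
$h(\xi)+\Phi(\xi)\ge1/2$. Therefore
\[
 f(x)\le x^2\bigl(\tfrac12-h(\xi)\bigr)\le x^2f(1),\qquad x>0,
\]
with equality at $x=1$. Thus $\partial_xf(1)=2f(1)$, which is positive by
\eqref{eq-Phi}. This again contradicts \eqref{eq-nonpositive}.
\end{proof}

\section{The full subcritical range}\label{sec-dbar}

In this section we assume only that $\tau(\psi)<1/2$. We use the following form
of H\"ormander's theorem \cite[Theorem~2.2.1$'$]{Hormander}. Suppose that
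$\varphi-\kappa|z|^2$ is plurisubharmonic on $\C^n$ for some $\kappa>0$, and
let $\omega$ be a smooth $\bar\partial$-closed $(0,1)$-form with compact
support. Then $\bar\partial y=\omega$ has a solution with
\begin{equation}\label{eq-hormander}
 \int|y|^2e^{-2\varphi}\dm\le\frac{C_n}\kappa\int|\omega|^2e^{-2\varphi}\dm.
\end{equation}
Its use in weighted polynomial approximation is due to Taylor \cite{Taylor},
who treated convex weights. The envelope $\phi$ need not be convex, and we
reach the polynomials in finitely many steps.

Fix smooth functions $0\le\chi_R\le1$ that equal $1$ on $B(0,R)$, vanish
outside $B(0,2R)$ and satisfy $|\nabla\chi_R|\le C/R$.

\subsection{A scale of weights}

Put $d=\phi-\eps|z|^2+b$. By Lemma~\ref{lem-envelope}(i), there is $K>0$ with
\[
 \eps|z|^2\le d(z)\le K(1+|z|^2).
\]
For $0\le t\le1$ let
\[
 \phi_t=\phi-td=(1-t)\phi+t(\eps|z|^2-b),
\]
and let $H_t$ be the space of entire functions in $L^2(e^{-2\phi_t}dm)$. The
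norms of these spaces increase with $t$. The function $\phi_t-t\eps|z|^2$ is
plurisubharmonic, and $\phi\in\U$ gives
\begin{equation}\label{eq-compare}
 \psi-\rho+t\eps|z|^2\le-\phi_t.
\end{equation}

\begin{lemma}\label{lem-scale}
The polynomials are dense in $H_t$ for $0<t\le1$.
\end{lemma}
\begin{proof}
The space $H_1$ is $\F_{2\eps}^2$, where the monomials form an orthogonal
basis. Let $0<t<1$ and $t'=\min\{1,t+t\eps/(4K)\}$. Iteration of $t\mapsto t'$
reaches $1$ in finitely many steps, so it suffices to prove that $H_{t'}$ is
dense in $H_t$.

Let $W\in H_t$, and for $R\ge1$ put
\[
 \varphi=\phi_t-\frac{t\eps}2\,(|z|-2R)_+^2.
\]
Since $|z|^2-(|z|-2R)_+^2$ is convex, $\varphi-t\eps|z|^2/2$ is
plurisubharmonic. Also $\varphi\le\phi_t$, with equality on $B(0,2R)$. By
\eqref{eq-hormander}, there is $y_R$ with $\bar\partial y_R=W\bar\partial\chi_R$
and
\[
 \int|y_R|^2e^{-2\phi_t}\dm\le\int|y_R|^2e^{-2\varphi}\dm
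 \le\frac{C}{t\eps R^2}\|W\|_{H_t}^2.
\]
Thus the entire functions $\chi_RW-y_R$ converge to $W$ in $H_t$ as
$R\to\infty$. Finally, $\phi_t-\phi_{t'}\le t\eps(1+|z|^2)/4$ implies
$\varphi\le\phi_{t'}+C_R$. Hence $\chi_RW-y_R\in H_{t'}$.
\end{proof}

\subsection{Multiples with Gaussian or polynomial decay}

\begin{proposition}\label{prop-gaussian}
Let $W$ be entire, and suppose that $|W|e^{\psi-\rho}\le Ce^{-c|z|^2}$ for some
$c>0$. Then $W$ is a limit of polynomials in $A_\psi^p$ for every
$0<p<\infty$.
\end{proposition}
\begin{proof}
The function $\log|W|+c|z|^2-\log C$ belongs to $\U$, so
$|W|\le Ce^{\phi-c|z|^2}$. Therefore $W\in H_t$ if $0<t\le1$ and $tK<c$. By
Lemma~\ref{lem-scale}, there are polynomials $P_k\to W$ in $H_t$. Apply
Lemma~\ref{lem-submean} to
$s=2(\log|W-P_k|+\psi-\rho+t\eps|z|^2)$ and use \eqref{eq-compare}. We obtain
\[
 |W-P_k|e^{\psi-\rho}\le C\|W-P_k\|_{H_t}\,e^{-t\eps|z|^2},
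\]
which gives convergence in every $A_\psi^p$.
\end{proof}

\begin{proposition}\label{prop-polynomial}
Let $V\in A_\psi^2$, and suppose that $|V|e^{\psi-\rho}\le C(1+|z|)^{-n}$. Then
$V$ is a limit of polynomials in $A_\psi^2$.
\end{proposition}
\begin{proof}
Let $\mathcal P$ be the closure of the polynomials in
$X=L^2(e^{2(\psi-\rho)}dm)$. By Lemma~\ref{lem-scale} and \eqref{eq-compare},
$H_t\subset\mathcal P$ for $0<t\le1$. For an entire function $W$ and $R\ge1$,
put
\[
 J_R(W)=\int_{R\le|z|\le2R}|W|^2e^{-2\phi}\dm.
\]
Take $t=R^{-2}$. Then $0\le\phi-\phi_t\le5K$ on $B(0,2R)$. Apply
\eqref{eq-hormander} with $\varphi=\phi_t$ and $\kappa=\eps R^{-2}$. The factor
$R^2$ in $1/\kappa$ cancels the factor $R^{-2}$ in $|\bar\partial\chi_R|^2$, and
we get $y_R$ such that
\begin{equation}\label{eq-cutoff}
 \chi_RW-y_R\in H_t\subset\mathcal P,\qquad
 \int|y_R|^2e^{-2\phi}\dm\le CJ_R(W).
\end{equation}
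Here $C$ does not depend on $R$, and $y_R$ is holomorphic in $B(0,R)$.

For each $j$, the function $\log|z_j^nV|$ belongs to $\U$ after a constant is
subtracted. Hence $|V|\le C|z|^{-n}e^\phi$, and $J_R(V)$ is bounded. Use
\eqref{eq-cutoff} with $W=V$. Along a sequence $R\to\infty$, the functions
$y_R$ converge weakly in $L^2(e^{-2\phi}dm)$. The limit $y$ is entire, so
$y\in H_0$. By \eqref{eq-compare} the weak convergence also holds in $X$, while
$\chi_RV\to V$ in $X$. Since $\mathcal P$ is weakly closed, $V-y\in\mathcal P$.

Now use \eqref{eq-cutoff} with $W=y$. Because $y\in H_0$, we have
$J_R(y)\to0$. The corresponding elements of $\mathcal P$ therefore converge to
$y$ in $X$. Thus $y\in\mathcal P$, and so $V\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-loss}]
Write $g=FV$. Part (i) is Proposition~\ref{prop-polynomial} with
$\psi=\log|F|$. For part (ii), set
\[
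 \psi_1=\log|F|+\frac n2\bigl(|z|^2-\log(1+|z|^2)\bigr).
\]
This function is plurisubharmonic, $\tau(\psi_1)<(n+1)/2$, and
\[
 |V|e^{\psi_1-(n+1)\rho}=(1+|z|^2)^{-n/2}|g|e^{-\rho}.
\]
The right-hand side is square integrable. It is also $O((1+|z|)^{-n})$, since
$|g|e^{-\rho}$ is bounded by \eqref{eq-maximal}. After the substitution
$z\mapsto z/\sqrt{n+1}$, Proposition~\ref{prop-polynomial} applies to $\psi_1$
and gives (ii).
\end{proof}

\section{The critical type}\label{sec-critical}

We use Yulmukhametov's theorem \cite{Yul}: if $s$ is a subharmonic function of
finite order on $\C$, then there is an entire function $f$ such that
$\log|f|=s+O(\log(2+|z|))$ outside a union $\Omega$ of disks whose radii have
a finite sum. Every point of $\C$ is the center of a circle of uniformly
bounded radius that misses $\Omega$. If $|\nabla s|\le C(1+|z|)$, the maximum
principle therefore gives
\begin{equation}\label{eq-yul}
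 \log|f|\le s+C(1+|z|)\ \text{ on }\C,\qquad
 \log|f|\ge s-C(1+|z|)\ \text{ on }\C\setminus\Omega.
\end{equation}
We also use the function $\ell(z)=(1+|z|^2)^{3/4}$, which satisfies
$\Delta\ell\le3$ on $\C$.

\begin{proof}[Proof of Proposition~\ref{prop-critical}]
Let $n=1$ first. Choose a smooth function $0\le\chi\le1$ on $[-\pi,\pi]$ that
equals $1$ for $|\theta|\le\pi/4$ and vanishes for $|\theta|\ge0.28\pi$. Put
\[
 h(z)=|z|^2\bigl(\tfrac12-\kappa\chi(\arg z)\bigr),
\]
with $\kappa>0$ so small that $\Delta h=2-\kappa(4\chi+\chi'')\ge1$. Then
$s=h-\ell/3$ is subharmonic. Let $F$ be an entire function satisfying
\eqref{eq-yul} for this $s$. In particular,
\begin{equation}\label{eq-Fbound}
 |F(z)|\le Ce^{h(z)-|z|^{3/2}/4},
\end{equation}
so all polynomial and exponential multiples of $F$ lie in $\F_1^2$. The
subharmonic functions $R^{-2}\log|F(Rz)|$, $R\ge1$, are locally uniformly
bounded above and converge locally in measure to $h$. By the compactness
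theorem for subharmonic functions \cite[Chapter~III]{HConv}, they converge in
$L^1_{\mathrm{loc}}$. Thus $F$ has regular growth and $\tau_2(F)=1/2$.

Define
\[
 V(z)=\int_0^\infty e^{2\sqrt\kappa\,zx-x^2}\,dx.
\]
This entire function is bounded for $\re z\le0$, and
$V(z)+V(-z)=\sqrt\pi\,e^{\kappa z^2}$. Hence
$V(z)=\sqrt\pi\,e^{\kappa z^2}+O(1)$ for $\re z\ge0$. It follows that
$|V(z)|\le Ce^{\kappa|z|^2\chi(\arg z)}$, and \eqref{eq-Fbound} gives
$|FV|\le Ce^{\rho-|z|^{3/2}/4}$.

Suppose that $\|(1+|z|)^{-N}F(P_k-V)\|_{2,1}\to0$ for some polynomials $P_k$.
Lemma~\ref{lem-submean} gives
\begin{equation}\label{eq-Pk}
 |P_kF|\le C(1+|z|)^Ne^{\rho},\qquad P_kF\to VF\ \text{ locally uniformly},
\end{equation}
with $C$ independent of $k$. By the maximum principle, $P_k\to V$ locally
uniformly. The set of arguments of points of $\Omega\cap\{|z|>R\}$ has measure
$O(1/R)$. We can therefore choose $\theta_0\in(0.28\pi,0.3\pi)$ so that both
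rays $\arg z=\pm\theta_0$ miss $\Omega$ outside a bounded set. On these rays
$h=\rho$. Hence \eqref{eq-yul} and \eqref{eq-Pk} give
$|P_k(z)|\le Ce^{|z|^{3/2}}$ there, uniformly in $k$.

Put $c=\cos(3\theta_0/2)>0$. In the sector $|\arg z|\le\theta_0$, the function
$P_k(z)e^{-z^{3/2}/c}$ tends to zero at infinity and is bounded by $C$ on the
boundary. It is thus bounded by $C$ throughout. Letting $k\to\infty$ gives
$V(x)\le Ce^{x^{3/2}/c}$ for $x>0$, which contradicts
$V(x)\sim\sqrt\pi\,e^{\kappa x^2}$.

For $n>1$, regard $F$ and $V$ as functions of $z_1$. The assertions about
growth remain valid. Any approximating sequence would satisfy \eqref{eq-Pk} on
$\C^n$, and restriction to the $z_1$-axis gives the same contradiction.
\end{proof}

\begin{remark}\label{rem-dilation}
The convergence of dilations in Theorem~\ref{thm-main} can fail below the
critical type if neither (a) nor (b) holds. On $\C$, put
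\[
 \varphi(z)=\frac14\left(\frac{101}{100}|z|^2+\re\bigl(z^2|z|^{i/2}\bigr)\right).
\]
Then $\varphi\ge|z|^2/400$. Since $|(2+i/2)^2-4|<2.1$, we also have
$2/5\le\Delta\varphi\le2$. Choose $F$ and $V$ as in \eqref{eq-yul} for the
subharmonic functions $\rho-\varphi$ and $\varphi-\ell/10$, respectively. Then
$\tau_2(F)<1/2$ and $FV\in\F_1^p$ for all $p$.

Because $|2+i/2|>2.02$, the radial derivative of $\varphi$ is at most $-c|z|$
on an arc of fixed angular size of every circle about the origin. For each
fixed $r<1$ close to $1$, it follows that
$\varphi(rz)-\varphi(z)\ge c'(1-r)|z|^2$ on a set of infinite area. The
exceptional disks have finite area, so the lower bounds in \eqref{eq-yul} show
that $FV_r\notin\F_1^p$. Nevertheless $FV\in[F]_{2,1}$ by
Theorem~\ref{thm-loss}(i).
\end{remark}

\end{document}
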